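\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\van}{van}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diag}{diag}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Md}{\mathbb{M}_d}
\newcommand{\eps}{\varepsilon}

\title{Deep Linear Networks for Matrix Completion --\\ Volume and the Selection of Minimizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The end-to-end matrix of a deep linear network (DLN) follows a Riemannian gradient flow. Cohen, Menon and Veraszto computed the volume form on invertible matrices and proposed that small initialization selects the minimizers surrounded by the most volume. We extend the volume form to every rank, find the volume of small balls around singular matrices, and show that a weighted volume is invariant under every linear loss. We then prove the proposal for every completion problem with a rank-one solution, every finite depth $N\ge3$, and almost every initial direction. At infinite depth we prove it on a time window for the same problems, and for the final outcome when the observations are nonzero and form a forest. In rank two the proposal is false: it fails for an open set of data at each finite depth $N\ge 3$, and for a $2\times2$ problem at infinite depth.
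\end{abstract}

\noindent\textbf{Key words.} implicit regularization, Riemannian gradient flow, deep linear network, matrix completion, invariant measure.

\smallskip
\noindent\textbf{MSC codes.} 68T07, 37N40, 15A83.

\section{Introduction}

\subsection{The deep linear network}
A matrix completion problem usually has many solutions. When the unknown matrix is written as a product of several factors and trained from small initial data, gradient descent tends to return one of low rank \cite{ACHL}. This makes the deep linear network (DLN) a convenient model for implicit regularization.

Training the DLN is a gradient flow for a Riemannian metric that depends on the depth \cite{ACH,BRTW}. Cohen, Menon and Veraszto \cite{CMV} computed its volume form on invertible matrices, for finite and infinite depth. On the evidence of simulations they proposed that, among the minimizers of lowest rank, training selects those of largest volume. Later work has developed the geometry through entropy formulas and entropic regularization \cite{Menon,MY,CKM,CNK}. To our knowledge the selection principle itself has been neither proved nor refuted.

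The closest rigorous results concern rank. Li, Luo and Lyu \cite{LLL} relate small initialization to greedy low-rank learning; for depth at least three they treat the early stage of training from a multiple of the identity. Shin and Yun \cite{SY} prove convergence to rank one for block-diagonal observations and a special family of initial conditions. At depth two, recovery is known for randomly sampled entries of a symmetric matrix \cite{KC,MF}, and the role of connectivity of the observations is studied in \cite{BZZ}. Razin and Cohen \cite{RC} give completion problems on which every norm diverges.

In this paper we extend the volume form to the singular matrices, where the selected minimizers lie, and use it to test the selection principle. The observation pattern is arbitrary and the initial direction is generic.

\subsection{The dynamical systems}
Let $\Md$ be the space of real $d\times d$ matrices, $d\ge2$, with the Frobenius inner product and norm. The mask $\cB\in\{0,1\}^{d\times d}$ marks the observed entries of $\Phi\in\Md$. With $\circ$ the entrywise product, put
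\[
C=\cB\circ\Phi,\qquad R=\cB\circ(\Phi-W),\qquad E(W)=\tfrac12\|R\|^2 .
\]
A \emph{completion} is a matrix with $E(W)=0$. A network of depth $N$ is a tuple $\mathbf W=(W_N,\dots,W_1)$ with end-to-end matrix $W=\pi(\mathbf W)=W_N\cdots W_1$. It is trained by $\dot{\mathbf W}=-\frac1N\nabla(E\circ\pi)$.

The \emph{balanced manifold} $\cM$ consists of the tuples $W_j=Q_j\Lambda Q_{j-1}^T$ with $Q_0,\dots,Q_N\in O(d)$ and $\Lambda$ positive diagonal. It is invariant under the gradient flow of every smooth function of $\pi(\mathbf W)$, and $\pi:\cM\to GL(d)$ is a surjective submersion \cite{ACH,BRTW,MY}. On $\cM$ the end-to-end matrix satisfies
\begin{equation}\label{flow}
\dot W=\cA_W(R),\qquad \cA_W(P)=\frac1N\sum_{j=1}^N (WW^T)^{\frac{N-j}N}P\,(W^TW)^{\frac{j-1}N}.
\end{equation}
For $N=\infty$ the average is replaced by $\int_0^1(WW^T)^{1-\tau}P(W^TW)^\tau d\tau$. Equation \eqref{flow} is the gradient flow of $E$ for the metric $g^N(P,P)=\langle P,\cA_W^{-1}P\rangle$. We write $\vol$ for the volume of $g^N$ on $GL(d)$.

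Write the singular value decomposition (SVD) as $W=U\Sigma V^T=\sum_i\sigma_iu_iv_i^T$, with $\sigma_1\ge\dots\ge\sigma_d$. All depths can be treated together by setting
\[
\alpha=1-\frac1N,\qquad \beta=1-\frac2N,\qquad
y(\sigma)=\begin{cases}N\sigma^{2/N},&N<\infty,\\ \log\sigma^2,&N=\infty,\end{cases}\qquad y_i=y(\sigma_i).
\]
The operator $\cA_W$ has eigenvectors $u_iv_l^T$ and eigenvalues
\begin{equation}\label{eig}
\lambda_{il}=\frac{\sigma_i^2-\sigma_l^2}{y_i-y_l},\qquad \lambda_{ii}=\sigma_i^{2\alpha}=\sigma_i^{1+\beta},
\end{equation}
extended by continuity to repeated singular values. They increase with each singular value. The main theorem of \cite{CMV} states that, up to the normalization of Haar measure,
\begin{equation}\label{cmv}
d\!\vol=(\det\Sigma)^{-\alpha}\van(y)\,d\Sigma\,dU\,dV,\qquad \van(y)=\prod_{i<l}(y_i-y_l).
\end{equation}

\subsection{Statement of results}

\subsubsection{Volume forms in every rank}
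Let $\mathfrak M_r$ be the manifold of matrices of rank $r$. For $N<\infty$ the metric $g^N$ is defined on $\mathfrak M_r$ by restricting $\cA_W$ to the tangent space \cite{BRTW}. For $W\in\mathfrak M_r$ and $N\le\infty$ put
\begin{equation}\label{rho}
\rho_N(W)=\prod_{i\le r}\sigma_i^{-\alpha(2d-2r+1)}\prod_{i<l\le r}\lambda_{il}^{-1}.
\end{equation}

\begin{theorem}\label{thm:vol}
Let $2\le N\le\infty$, $1\le r\le d$ and $k=d-r$.
\begin{enumerate}
\item[(a)] For $N<\infty$, the volume form of $g^N$ on $\mathfrak M_r$ has density $N^{rk}\rho_N$ with respect to the induced Euclidean measure.
\item[(b)] Let $B_\delta$ be the Euclidean ball of radius $\delta$ about $W_*\in\mathfrak M_r$. There is $c>0$, depending only on $d,r,N$, such that
\begin{align*}
\vol(B_\delta)&\sim c\,\rho_N(W_*)\,\delta^{d^2-\alpha k^2} &&(N<\infty),\\
\vol(B_\delta\cap\{\sigma_d>h\})&\sim c\,\rho_\infty(W_*)\,\delta^{d^2-k^2}|\log h|^{k(2d-k+1)/2}&&(N=\infty).
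\end{align*}
Here $\delta\to0$ in the first line, and $h\to0$ followed by $\delta\to0$ in the second.
\item[(c)] The measure $d\mu=|\det W|^{-\alpha}d\!\vol$ is invariant under the flow $\dot W=\cA_W(P)$, for every constant matrix $P$.
\end{enumerate}
\end{theorem}

Part (a) is a direct computation; the cases $r=d$ and $(d,r)=(2,1)$ are in \cite{CMV}. Part (b) supplies the asymptotics near singular matrices asked for there. Part (c) connects the volume with the dynamics. By (b), small neighborhoods have the most volume when the rank is lowest and, within that rank, when $\rho_N$ is largest. We therefore make the proposal of \cite{CMV} precise as follows.

\begin{definition}
A \emph{volume maximizer} is a completion of minimal rank that maximizes $\rho_N$ among the completions of that rank.
\end{definition}

\subsubsection{Training maximizes volume in rank one}
Call a row or column \emph{active} if it contains a nonzero observation. Let $\mathcal G$ be the bipartite graph on the active rows and columns whose \emph{edges} are the nonzero observations. Let $W_\eps(t)$ solve \eqref{flow} with $W_\eps(0)=\eps Z_0$, and put
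\[
\omega=\eps^{2/N}\quad(N<\infty),\qquad \omega=1/|\log\eps|\quad(N=\infty).
\]

\begin{theorem}\label{thm:select}
Let $3\le N\le\infty$. Assume that $C\ne0$ and that a completion of rank one exists. If $\mathcal G$ has $n$ components, there are exactly $2^{n-1}$ volume maximizers. For Lebesgue almost every $Z_0$ there are a volume maximizer $W_*$ and positive constants $K$, $c$ and $T_1<T_2$ such that the following hold for all small $\eps$.
\begin{enumerate}
\item[(a)] $\|W_\eps(t)-W_*\|\le K\omega^{1/2}$ whenever $T_1\le\eps^\beta t\le T_2$. If every row and column is active, the bound is $K\omega$.
\item[(b)] If $N<\infty$, the training outcome $W_\eps(\infty)=\lim_{t\to\infty}W_\eps(t)$ exists, is a completion, and satisfies $\|W_\eps(\infty)-W_*\|\le K\eps^c$.
\item[(c)] If no observed entry is zero and $\mathcal G$ is a forest, then for every $N\le\infty$ the outcome $W_\eps(\infty)$ exists, is a completion, and obeys the bounds in (a).
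\end{enumerate}
If $Z_0$ has independent standard normal entries, then $W_*$ is uniformly distributed over the volume maximizers.
\end{theorem}

No incoherence, random sampling, connectivity or spectral gap is assumed. Part (c) includes the diagonal and triangular masks simulated in \cite{CMV}. For the diagonal mask with nonzero data, the limits are the rank-one completions with $|W_{ij}|=|\Phi_{ii}\Phi_{jj}|^{1/2}$. The rate $\omega$ and the restriction $N\ge3$ are sharp (Remarks \ref{rem:rate} and \ref{rem:two}).

\subsubsection{The principle fails in rank two}

\begin{theorem}\label{thm:fail}
\begin{enumerate}
\item[(a)] Let $3\le N<\infty$ and $d=3$, and observe the entries $(1,1)$, $(1,2)$, $(2,1)$, $(2,2)$, $(3,2)$. There is $H_0$ such that for every $H>H_0$ a nonempty open set of data has the following properties. The minimal rank is two. Volume maximizers exist, and all of them satisfy $|W_{31}|\le H_0$. For almost every $Z_0$ and all small $\eps$, we have $W_\eps(t)_{31}\ge H$ for all large $t$.
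\item[(b)] Let $N=\infty$ and $d=2$, and observe $\Phi_{11}=\Phi_{22}=1$ and $\Phi_{12}=0$. The only volume maximizer is the identity $I$. If $Z_0$ has independent standard normal entries, then with probability at least $3/4$,
\[
\inf_{\eps>0,\ t\ge0}\|W_\eps(t)-I\|>0 .
\]
\end{enumerate}
\end{theorem}

The data in (b) are those of \cite{RC}, up to a permutation. The obstruction used there is the sign of the determinant, which accounts for probability $1/2$.

\subsection{Organization of the paper}
Section \ref{sec:geom} writes the flow in SVD coordinates and proves Theorem \ref{thm:vol}. Section \ref{sec:linear} uses the invariant measure to describe the escape from the origin. Section \ref{sec:completion} follows the trajectory through the nonlinear regime and proves Theorems \ref{thm:select} and \ref{thm:fail}. Section \ref{sec:conc} states what remains open. The letters $K$ and $c$ denote positive constants that may change from line to line and never depend on $\eps$.

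\section{The Riemannian geometry of the DLN}\label{sec:geom}

\subsection{The flow in SVD coordinates}
Consider $\dot W=\cA_W(R)$ with an arbitrary $R(t)$, and put $M=U^TRV$. Differentiating the SVD and using \eqref{eig} gives, whenever $\sigma_i$ is simple,
\begin{equation}\label{svd}
\dot\sigma_i=\sigma_i^{1+\beta}M_{ii},\qquad
\dot u_i=\sum_{j\ne i}\frac{\sigma_iM_{ji}+\sigma_jM_{ij}}{y_i-y_j}\,u_j,\qquad
\dot v_i=\sum_{j\ne i}\frac{\sigma_iM_{ij}+\sigma_jM_{ji}}{y_i-y_j}\,v_j
\end{equation}
(see \cite{ACHL,CMV}). Since $dy/d\sigma=2\sigma^{-\beta}$, we have $\dot y_i=2\sigma_iM_{ii}$. Define
\[
X=\sum_iy_iu_iu_i^T,\qquad Y=\sum_iy_iv_iv_i^T .
\]
These are analytic functions on $GL(d)$. By \eqref{svd}, and by continuity at repeated singular values,
\begin{equation}\label{XY}
\dot X=RW^T+WR^T,\qquad \dot Y=R^TW+W^TR .
\end{equation}
For finite $N$ we have $X=NW_NW_N^T$ and $Y=NW_1^TW_1$, so \eqref{XY} is the familiar source of conservation laws in the DLN \cite{ACH,DHL}.

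For $N\ge3$ put $z_i=\sigma_i^{-\beta}$, so that
\begin{equation}\label{z}
\dot z_i=-\beta M_{ii}.
\end{equation}
Our trajectories are analytic, and \eqref{z} holds for each analytic branch of singular values. Hence the ordered $z_i$ are Lipschitz with constant $\sup\|R\|$. Along \eqref{flow},
\begin{equation}\label{diss}
-\dot E=\sum_{i,l}\lambda_{il}M_{il}^2\ge\tfrac12\lambda_{1d}\big(|Rv_1|^2+|R^Tu_1|^2\big),\qquad \|\dot W\|\le\sigma_1^{2\alpha}\|R\|.
\end{equation}
Thus $\|R\|$ is nonincreasing and $|\dot\sigma_1|\le\sigma_1^\alpha|\dot E|^{1/2}$. Together with \eqref{z}, this shows that solutions of \eqref{flow} exist in $GL(d)$ for all $t\ge0$.

When one singular value dominates, its singular vectors obey a simple system.

\begin{lemma}\label{lem:top}
Let $3\le N\le\infty$ and $A>1$. There are $K$ and $\sigma_0$ with the following property. Suppose that $\dot Z=\cA_Z(R)$, that $\sigma:=\sigma_1(Z)\ge\sigma_0$, and that $\sigma_2,\dots,\sigma_d\in[1/A,A]$. Put
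\[
y=y(\sigma),\quad u=u_1,\quad v=v_1,\quad a=\sqrt y\,u,\quad b=\sqrt y\,v,\quad ds=\frac\sigma y\,dt ,
\]
and let a prime denote $d/ds$. Then
\begin{gather}
|a'-Rb|+|b'-R^Ta|\le K\|R\|y^{-1/2},\qquad y'=2M_{11}y,\label{ab}\\
\Big\|Z-\frac\sigma y\,ab^T\Big\|+\|X-aa^T\|+\|Y-bb^T\|\le K.\label{approx}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{svd},
\[
a'=\sqrt y\,\Big[M_{11}u+\sum_{j\ge2}\frac{y}{y-y_j}\Big(M_{j1}+\frac{\sigma_j}\sigma M_{1j}\Big)u_j\Big].
\]
Since $y\le K\sigma$, the bracket equals $Rv+O(\|R\|/y)$. The equation for $b$ is symmetric, and the other assertions follow from the definitions.
\end{proof}

\subsection{Volume forms and the proof of Theorem \ref{thm:vol}}

\begin{proof}[Proof of (a)]
The matrices $u_iv_l^T$ with $\min(i,l)\le r$ form an orthonormal basis of $T_W\mathfrak M_r$. The corresponding eigenvalues of $\cA_W$ are $\lambda_{il}$ for $i,l\le r$, and $\sigma_i^{2\alpha}/N$ with multiplicity $2k$ for each $i\le r$. The density is their product raised to the power $-1/2$.
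\end{proof}

\begin{proof}[Proof of (b)]
We may assume $k\ge1$. Write $W\in B_\delta$ as $W'+W''$, where $W'$ collects the $r$ largest terms of the SVD. Then $W''$ lies in the normal space of $\mathfrak M_r$ at $W'$, which is a copy of $\mathbb M_k$. These coordinates on the normal bundle have Jacobian $1+O(\delta)$, and
\[
\|W-W_*\|^2=\|W'-W_*\|^2+\|W''\|^2+O(\delta^3).
\]
Let $\vol_k$ be the volume of $g^N$ on $GL(k)$. Grouping the eigenvalues \eqref{eig} gives
\[
d\!\vol=(1+O(\delta))\,\rho_N(W')\prod_{i\le r<l}\Big[\frac{\sigma_i^{2\alpha}(y_i-y_l)}{\sigma_i^2-\sigma_l^2}\Big]\,dW'\,d\!\vol_k(W'').
\]

If $N<\infty$, each bracket tends to $N$ as $\delta\to0$. By \eqref{cmv}, $\vol_k$ is finite on bounded sets and homogeneous of degree $k^2/N$. Since $\dim\mathfrak M_r=d^2-k^2$, scaling gives the first formula.

If $N=\infty$, each bracket is $(1+o(1))|\log\sigma_l^2|$, uniformly as $\delta\to0$. Substitute $\sigma_l=h^{\vartheta_l}$ in \eqref{cmv}. For each fixed $\delta'>0$, dominated convergence gives
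\[
\int_{\|W''\|<\delta',\ \sigma_d>h}\ \prod_{l>r}|\log\sigma_l^2|^r\,d\!\vol_k\sim c\,|\log h|^{rk+k(k+1)/2}\qquad(h\to0).
\]
The constant is a fixed multiple of $\int_{[0,1]^k}|\van(\vartheta)|\prod_l\vartheta_l^r\,d\vartheta$ and does not depend on $\delta'$. Integration over $W'$ now gives the second formula, because $2r+k=2d-k$.
\end{proof}

\begin{proof}[Proof of (c)]
By \eqref{cmv},
\begin{equation}\label{mu}
d\mu=\van(y)\prod_i\sigma_i^{-1-\beta}d\sigma_i\;dU\,dV .
\end{equation}
We compute the divergence of \eqref{svd}, with $M=U^TPV$, where the singular values are simple. First omit the factor $\van(y)$ from \eqref{mu}. The $\sigma$-components contribute nothing, since $M$ does not depend on $\Sigma$.

For $i<j$, let $\partial_{ij}$ generate the rotation $u_i\mapsto u_j$, $u_j\mapsto-u_i$. This vector field preserves Haar measure, and $\partial_{ij}M_{ji}=-M_{ii}$, $\partial_{ij}M_{ij}=M_{jj}$. It therefore contributes
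\[
\partial_{ij}\,\frac{\sigma_iM_{ji}+\sigma_jM_{ij}}{y_i-y_j}=-\frac{\sigma_iM_{ii}-\sigma_jM_{jj}}{y_i-y_j}=-\frac12\frac{d}{dt}\log(y_i-y_j).
\]
The corresponding rotation of $V$ contributes the same amount. The total is $-\frac d{dt}\log\van(y)$, and restoring the factor $\van(y)$ cancels it. The vector field and the density of $\mu$ are smooth on $GL(d)$, so the divergence vanishes everywhere.
\end{proof}

\section{Escape from the origin}\label{sec:linear}
From now on $3\le N\le\infty$. The rescaled matrix $Z(t)=\eps^{-1}W_\eps(\eps^{-\beta}t)$ solves
\begin{equation}\label{rescaled}
\dot Z=\cA_Z(R),\qquad R=C-\eps\,\cB\circ Z,\qquad Z(0)=Z_0 .
\end{equation}
This section treats $\eps=0$, where the loss is linear. The quantities $\sigma_i,z_i,X,Y$ now refer to $Z$, and we use the notation of Lemma \ref{lem:top}.

\begin{proposition}\label{prop:linear}
Let $C$ be any nonzero matrix, with a fixed SVD $C=\sum_jc_j\hat u_j\hat v_j^T$. For almost every $Z_0$, the solution of $\dot Z=\cA_Z(C)$ blows up at a finite time $T$, and the following hold as $t\uparrow T$.
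\begin{enumerate}
\item[(i)] $\sigma_1\to\infty$, while $\sigma_2,\dots,\sigma_d$ have finite positive limits. Moreover $M_{11}$ increases to a limit $\ell>0$.
\item[(ii)] $s\to\infty$, and $e^{-c_ks}(\hat u_k\cdot a+\hat v_k\cdot b)$ has a nonzero limit for every $k$ with $c_k>0$.
\end{enumerate}
\end{proposition}

Thus one singular value escapes alone, and it carries a component of every mode of $C$. Invertible matrices with a repeated singular value form a semialgebraic set of codimension two. Almost every trajectory avoids this set, and we consider only such trajectories.

\subsection{Monotone quantities and finite time blow-up}
Let $S_k=\sum_{i\le k}M_{ii}$. By \eqref{svd},
\begin{equation}\label{Mii}
\dot M_{ii}=\sum_{j\ne i}\frac{(\sigma_i+\sigma_j)(M_{ij}+M_{ji})^2+(\sigma_i-\sigma_j)(M_{ij}-M_{ji})^2}{2(y_i-y_j)} .
\end{equation}
In $\dot S_k$, the terms containing $\sigma_i+\sigma_j$ cancel when $i,j\le k$. All remaining terms are nonnegative. The mean value theorem gives $(\sigma_i-\sigma_j)/(y_i-y_j)\ge1/(2z_d)$, so
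\begin{equation}\label{Sk}
\dot S_k\ge\frac1{2z_d}\sum_{i\le k<j}(M_{ij}^2+M_{ji}^2).
\end{equation}

Suppose that the solution exists for all $t\ge0$. Each $S_k$ is bounded and nondecreasing, so each $M_{ii}$ has a limit $\ell_i$. Since $z_i>0$, \eqref{z} forces $\ell_i\le0$. Since $z_d$ grows at most linearly, $\int^\infty dt/z_d=\infty$. By \eqref{Sk}, $M\to\diag(\ell_i)$ along a sequence of times. The matrices $M$ and $C$ have the same singular values, so $\sum_i\ell_i=-\sum_jc_j$. Hence
\[
-\sum_jc_j\le\langle C,U(0)V(0)^T\rangle=S_d(0)\le\sum_i\ell_i=-\sum_jc_j .
\]
The function $Z_0\mapsto\langle C,U(0)V(0)^T\rangle$ is analytic. Its average under left multiplication by $SO(d)$ is zero, so on neither component of $GL(d)$ is it identically $-\sum_jc_j$. These $Z_0$ therefore form a null set.

For all other $Z_0$ the existence time $T$ is finite. The $z_i$ have finite limits at $T$, and $z_1(T)=0$. By \eqref{z} and \eqref{Sk}, $z_1$ is concave. Therefore $M_{11}\uparrow\ell>0$ and
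\begin{equation}\label{z1}
z_1(0)\,(T-t)/T\le z_1(t)\le\|C\|(T-t).
\end{equation}

\subsection{Only one singular value blows up}
To finish (i) we must show that $z_2(T)>0$ almost everywhere. If $z_2(T)=0$, then $z_2\le\|C\|(T-t)$, and \eqref{z1} shows that $z_2/z_1$ is bounded.

We first record a consequence of Theorem \ref{thm:vol}(c). By \eqref{mu}, $\mu$ is a constant multiple of $\van(y)\,dz\,dU\,dV$. Let $\mathcal K$ be a measurable set of initial data with $T\le A$ and $z_1(0)\ge1/A$, and let $2\delta<1/A$. Suppose that every trajectory from $\mathcal K$ lies in a set $\Omega_\delta$ whenever $\delta\le z_1\le2\delta$. Each then spends time at least $\delta/\|C\|$ in $\Omega_\delta$. Fubini's theorem and invariance give
\begin{equation}\label{occ}
\frac{\delta}{\|C\|}\,\mu(\mathcal K)\le\int_0^A\mu\{Z_0: t<T,\ Z(t)\in\Omega_\delta\}\,dt\le A\,\mu(\Omega_\delta).
\end{equation}
So $\mathcal K$ is null if $\mu(\Omega_\delta)=o(\delta)$.

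\subsubsection{Infinite depth}
The data with $z_2(T)=0$ form a countable union of sets $\mathcal K$ as above on which $z_2\le Az_1$ and $z_d\le A$ at all times. Take
\[
\Omega_\delta=\{\delta\le z_1\le2\delta,\ z_2\le2A\delta,\ z_d\le A\}.
\]
Since $y_i=-2\log z_i$, we have $\mu(\Omega_\delta)\le K\delta^2|\log\delta|^{d^2}=o(\delta)$.

\subsubsection{Finite depth}
Here we pass to the unit sphere $\mathbb S\subset\Md^N$, as in the study of homogeneous networks \cite{KH}, and adapt the strict saddle argument of \cite{LSJR,BRTW}. The additional difficulty is that the saddles may lie on the singular boundary of $\cM$. We use two standard facts.
\begin{itemize}
\item A real analytic function $F$ satisfies $|\nabla F|\ge c|F-F(p)|^\theta$ near any point $p$, for some $\theta\in(0,1)$. Consequently every trajectory of an analytic gradient flow on $\mathbb S$ converges \cite{Loj}.
\item A zero $p$ of a smooth vector field has a neighborhood in which all forward orbits that never leave it lie on one $C^1$ submanifold. This submanifold is tangent at $p$ to the center-stable subspace \cite[Theorem III.7]{Shub}.
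\end{itemize}

Lift $Z$ to $\mathbf Z\in\cM$ and let $f(\mathbf Z)=\langle C,\pi(\mathbf Z)\rangle$. In the time $\int N^{-1}\|\mathbf Z\|^{N-2}dt$, the direction $\mathbf Z/\|\mathbf Z\|$ follows the gradient ascent of $f|_{\mathbb S}$. This time is infinite by \eqref{z1}, because $\|\mathbf Z\|^{N-2}\asymp1/z_1$. The direction thus converges to a critical point $p$. Passing to a subsequence in the SVD, we may write
\[
p=(Q_j\diag(x)Q_{j-1}^T)_j,\qquad M=Q_N^TCQ_0,\qquad M_{11}=\ell>0 .
\]
If $z_2/z_1$ is bounded, then $x_1\ge x_2>0$.

For $e\in\mathbb R^d$ put $\mathbf e=(Q_j\diag(e)Q_{j-1}^T)_j$. Then $f(p+\tau\mathbf e)=\sum_iM_{ii}(x_i+\tau e_i)^N$. The critical point equation $\nabla f(p)=Nf(p)\,p$ gives $M_{ii}x_i^{N-2}=Nf(p)$ for $i=1,2$. In particular $f(p)>0$. Take $e=(x_2,-x_1,0,\dots,0)$, so that $\mathbf e\perp p$. The Hessian of $f|_{\mathbb S}$ in this direction is
\[
N(N-1)f(p)\|\mathbf e\|^2-Nf(p)\|\mathbf e\|^2=N(N-2)f(p)\|\mathbf e\|^2>0 .
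\]
Hence $\mathbf e$ is not in the center-stable subspace. Near $p$, the center-stable manifold therefore lies in the zero set of a $C^1$ function $\psi$ with $d\psi_p(\mathbf e)\ne0$.

Now let $D=Q_N\diag(e_1x_1^{1-N},e_2x_2^{1-N},0,\dots,0)Q_0^T$, and let $\xi$ be the gradient on $\mathbb S$ of $\langle D,\pi(\cdot)\rangle$. Direct computation gives $\xi(p)=\mathbf e$. The field $\xi$ is smooth on $\mathbb S$. It is tangent to $\cM\cap\mathbb S$, because $\cM$ is a cone that is invariant for every loss. Since $d\psi(\xi)\ne0$ near $p$, the set $\{\psi=0\}$ meets $\cM\cap\mathbb S$ there in a hypersurface, which is null in $\cM\cap\mathbb S$.

Countably many such neighborhoods cover all the points $p$ in question. A trajectory converging to one of these points lies in one of the hypersurfaces at some integer time. Its initial point therefore belongs to a null subset of $\cM\cap\mathbb S$. The condition $z_2(T)=0$ depends only on $\pi(\mathbf Z(0))$ and is invariant under scaling. Since $\pi$ is a surjective submersion, it defines a null subset of $GL(d)$. This proves (i).

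\subsection{Every mode is excited}
By (i), Lemma \ref{lem:top} applies near $T$. The equation $y'=2M_{11}y$ shows that $s\to\infty$ and $s^{-1}\log y\to2\ell$. Put $p_k=\hat u_k\cdot a+\hat v_k\cdot b$ and $q_k=\hat u_k\cdot a-\hat v_k\cdot b$. By \eqref{ab},
\[
p_k'=c_kp_k+O(e^{-\ell s/2}),\qquad q_k'=-c_kq_k+O(e^{-\ell s/2}).
\]
So $e^{-c_ks}p_k$ converges. Suppose that $c_k>0$ and the limit is zero. Integrating the first equation from $s=\infty$ and the second forward shows that $p_k$ and $q_k$ decay exponentially in $s$. They therefore decay like a power of $y$.

By \eqref{XY}, each quantity $\hat u_j^TX\hat u_j-\hat v_j^TY\hat v_j$ is conserved. Write $u^j=\hat u_j\cdot u$ and $v^j=\hat v_j\cdot v$. Using \eqref{approx}, we find an integer $A$ such that, whenever $z_1\le1/A$,
\begin{equation}\label{thin}
\sigma_2,\dots,\sigma_d\in[1/A,A],\qquad |(u^j)^2-(v^j)^2|\le A/y\ \text{ for all }j,\qquad |u^k|+|v^k|\le Ay^{-\frac12-\frac1A}.
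\end{equation}

Let $\Omega_\delta$ be defined by \eqref{thin} and $\delta\le z_1\le2\delta$. On this set $y$ is comparable to its value $y_\delta$ at $z_1=\delta$. Hence $\van(y)\le Ky_\delta^{d-1}$, and $z$ ranges over a set of measure $O(\delta)$.

It remains to bound the spherical measure of the admissible pairs $(u,v)$. For small $\delta$, some index $j_0\ne k$ has $|u^{j_0}|,|v^{j_0}|\ge(2d)^{-1/2}$. The other coordinates then give charts of bounded density. Each pair $(u^j,v^j)$ with $j\ne j_0,k$ lies in a planar set of area $O(y_\delta^{-1}\log y_\delta)$. The pair $(u^k,v^k)$ lies in a set of area $O(y_\delta^{-1-2/A})$. Therefore
\[
\mu(\Omega_\delta)\le K\delta\,y_\delta^{-2/A}(\log y_\delta)^{d-2}=o(\delta).
\]
By \eqref{occ} and a countable union over $A$, the exceptional data form a null set. This completes the proof of Proposition \ref{prop:linear}. \qed

\section{Dynamics of matrix completion}\label{sec:completion}

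\subsection{The rank-one stage}
We return to \eqref{rescaled} with $\eps>0$ and make the following assumption.
\begin{quote}
(P) $C$ is nonzero and entrywise nonnegative, and every observed zero lies in an inactive row or an inactive column.
\end{quote}
For a component $\Gamma$ of $\mathcal G$, a subscript $\Gamma$ denotes restriction to its rows or columns. In this section $u_i$ and $v_j$ denote the \emph{entries} of the top singular vectors $u$ and $v$. We write $\bar\sigma=\eps\sigma$ for the largest singular value of $W=\eps Z$.

Reversing the signs of all rows and columns of one component preserves both the loss and the flow. We call this a \emph{flip}.

\begin{proposition}\label{prop:stage}
Assume (P). For almost every $Z_0$, after suitable flips, there are $T,\tau>0$ such that the following hold for small $\eps$ and $T+\tau/2\le t\le T+\tau$ in the rescaled time.
\begin{enumerate}
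\item[(i)] $c\le\bar\sigma\le K$, and all other singular values of $W$ lie in $[c\eps,K\eps]$.
\item[(ii)] The entries of $u$ and $v$ are at least $c$ at active indices, and are $O(\omega^{1/2})$ at inactive indices.
\item[(iii)] $|u_\Gamma|^2-|v_\Gamma|^2=O(\omega)$ for each component $\Gamma$.
\item[(iv)] $-\dot E\ge c\,(\omega/\eps)\,(|Rv|^2+|R^Tu|^2)$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: preparation.} Let $C_\Gamma$ be the block of $C$ belonging to $\Gamma$. By the Perron--Frobenius theorem, the matrix $\big(\begin{smallmatrix}0&C_\Gamma\\C_\Gamma^T&0\end{smallmatrix}\big)$ has a simple top eigenvalue $c_\Gamma>0$ with a positive eigenvector. Choose an SVD of $C$ that contains the corresponding singular pairs, and take $Z_0$ as in Proposition \ref{prop:linear}.

For $\eps=0$, equation \eqref{ab} and Proposition \ref{prop:linear}(ii) show that $e^{-c_\Gamma s}(a_\Gamma,b_\Gamma)$ tends to a nonzero multiple of that eigenvector. After flips, all these multiples are positive. Let $m$ be the smallest entry of $a$ and $b$ over the active indices. Then, for $\eps=0$, we have $m\to\infty$ as $t\uparrow T$.

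For small $\eps$ we have $\|R\|\le K_0:=2\|C\|$ at all times, so the $z_j$ are $K_0$-Lipschitz. By Proposition \ref{prop:linear}(i) and continuous dependence on $\eps$, we can fix $A$ and $\tau$ such that $\sigma_2,\dots,\sigma_d\in[1/A,A]$ on $[0,T+\tau]$ for small $\eps$.

If row $i$ is inactive, \eqref{XY} gives $\dot X_{ii}=-2\eps\sum_j\cB_{ij}Z_{ij}^2\le0$. On the other hand $X_{ii}\ge y(1/A)$. Inactive columns behave in the same way. Consequently, on $[0,T+\tau]$,
\begin{equation}\label{inactive}
|X_{ii}|,\,|Y_{jj}|\le K\ \text{ at inactive indices},\qquad \int\eps Z_{ij}^2\,dt\le K\ \text{ for each observed zero}.
\end{equation}
By \eqref{approx}, the inactive entries of $a$ and $b$ are bounded wherever Lemma \ref{lem:top} applies.

Let $m_0$ be a large constant, chosen in terms of the bounds so far. Fix $t_0<T$ so close to $T$ that, for all small $\eps$,
\begin{equation}\label{t0}
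m(t_0)>m_0,\qquad M_{11}(t_0)\ge\ell/2,\qquad z_1(t_0)<\beta\ell\tau/16 .
\end{equation}
We measure $s$ from $t_0$. Let $\phi$ be the smallest positive entry of $C$. All observed entries of $W$ are bounded by $K_1=3\|C\|$. Put
\[
\theta=(\phi/4K_1)^2,\qquad L=1+4d(1+4K_1^2)\,\theta^{-d},\qquad \bar y=y(L/\eps)\asymp1/\omega .
\]
Let $t_1$ be the first time in $[t_0,T+\tau]$ at which $\bar\sigma=L$, or $t_1=T+\tau$ if there is none.

\emph{Step 2: positivity.} Put $m_*=\phi\sqrt{\bar y}/(4L)$. We claim that on $[t_0,t_1]$,
\begin{equation}\label{m}
m\ge\min\{m(t_0)e^{\phi s/4},\,m_*\}.
\end{equation}
As long as $m\ge m_0$ we have $y\ge m_0^2$, so Lemma \ref{lem:top} applies. Since $\sigma/\sqrt{y(\sigma)}$ increases for large $\sigma$, we also have $\bar\sigma/\sqrt y\le L/\sqrt{\bar y}$.

Suppose that $m_0\le m\le m_*$ and that the minimum is attained at $a_i$. For each edge $(i,j)$, \eqref{approx} and $b_j\le\sqrt y$ give
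\[
W_{ij}\le\bar\sigma m/\sqrt y+K\eps\le\phi/2,\qquad\text{so}\qquad R_{ij}b_j\ge\phi m/2 .
\]
Row $i$ has at least one edge. Its observed zeros lie in inactive columns and contribute $O(1)$ to $(Rb)_i$. By \eqref{ab},
\[
a_i'\ge\phi m/2-K\ge\phi m/4
\]
if $m_0$ is large. The same holds if the minimum is attained at an entry of $b$. This proves \eqref{m}. In particular, on every edge $Z_{ij}\ge\sigma m_0^2/y-K>0$, again for large $m_0$.

\emph{Step 3: the upper bound on $\bar\sigma$.} The loss does not control the unobserved entries, so we construct a barrier. Let $I_0$ be the set of inactive rows. For a set $I$ of active rows, let $J(I)$ be its set of neighbors in $\mathcal G$, and define
\[
D_I=\sum_{i\in I\cup I_0}X_{ii}-\sum_{j\in J(I)}Y_{jj}=\sum_{i\in I}a_i^2-\sum_{j\in J(I)}b_j^2+O(1).
\]
By \eqref{XY}, an observed entry $(i,j)$ contributes $2R_{ij}Z_{ij}(\mathbf 1_{i\in I\cup I_0}-\mathbf 1_{j\in J(I)})$ to $\dot D_I$. If the last factor is $+1$, the entry is an observed zero and its contribution is nonpositive. If the factor is $-1$, the entry is an edge, by (P). Thus
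\begin{equation}\label{DI}
\dot D_I\le-2\sum_{\substack{\text{edges }(k,j)\\ k\notin I,\ j\in J(I)}}(\Phi_{kj}-W_{kj})Z_{kj}.
\end{equation}
We claim that
\begin{equation}\label{barrier}
D_I<\bar y\,\big(1-\tfrac12\theta^{|I|}\big)\qquad\text{on }[t_0,t_1],\text{ for every }I .
\end{equation}
This holds at $t_0$, because $\bar y\to\infty$ as $\eps\to0$. It always holds for $I=\emptyset$.

Consider the first time at which equality holds for some $I$. For $k\notin I$, the bound $|a|^2=y\le\bar y$ gives
\[
a_k^2\le\bar y-D_I+O(1)=\tfrac12\bar y\,\theta^{|I|}+O(1).
\]
For $i\in I$, the inclusion $J(I\setminus\{i\})\subset J(I)$ gives
\[
a_i^2\ge D_I-D_{I\setminus\{i\}}-O(1)\ge\tfrac12\bar y\,\theta^{|I|-1}(1-\theta)-O(1).
\]
Hence $a_k\le2\sqrt\theta\,a_i$ for small $\eps$. If $(k,j)$ occurs in \eqref{DI}, choose $i\in I$ adjacent to $j$. Then
\[
0<W_{kj}\le2\sqrt\theta\,W_{ij}+O(\eps)\le\phi/2+O(\eps)<\Phi_{kj}.
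\]
The strict inequalities $0<W_{kj}<\Phi_{kj}$ also hold at nearby times, where \eqref{DI} gives $\dot D_I\le0$. This contradicts the choice of the first time and proves \eqref{barrier}.

Suppose now that $\bar\sigma(t_1)=L$. Then $y=\bar y$ at $t_1$, and \eqref{barrier} gives
\[
\sum_{i\notin I}u_i^2+\sum_{j\in J(I)}v_j^2\ge\tfrac12\theta^d-o(1)\qquad\text{for every }I.
\]
Take for $I$ the active rows with $u_i>L^{-1/2}$. On edges $Lu_iv_j\le2K_1$, so $v_j\le2K_1L^{-1/2}$ for $j\in J(I)$. Inactive rows contribute $o(1)$. The left side is therefore at most $d(1+4K_1^2)/L+o(1)\le\theta^d/4+o(1)$, a contradiction. Hence $\bar\sigma<L$, and \eqref{m} holds, on all of $[t_0,T+\tau]$.

\emph{Step 4: the lower bound on $\bar\sigma$.} Formula \eqref{Mii} for $i=1$ now has the extra term $u^T\dot Rv$, and its other terms are nonnegative. Hence $\dot M_{11}\ge-\eps K_0\sigma^{1+\beta}$. It follows from \eqref{svd} that $M_{11}^2+2K_0\bar\sigma$ is nondecreasing while $M_{11}>0$. By \eqref{t0}, $M_{11}\ge\ell/4$ until $\bar\sigma$ reaches $\ell^2/(16K_0)$. By \eqref{z} and \eqref{t0}, this happens before time $T+\tau/4$.

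During this growth $-\dot E\ge\eps\lambda_{11}M_{11}^2=M_{11}\dot{\bar\sigma}$. So $E\le\frac12\|C\|^2-c$ from then on. Since $E\ge\frac12\|C\|^2-\|C\|\|W\|$, we obtain $\bar\sigma\ge c$ on $[T+\tau/4,T+\tau]$. This proves (i).

\emph{Step 5: conclusion.} On this interval $y\asymp1/\omega$ and $ds/dt\asymp\omega/\eps$. Because $N\ge3$, we have $\omega/\eps\gg|\log\eps|$. Thus \eqref{m} gives $m\ge m_*$ from time $T+\tau/2$ on. Together with \eqref{inactive}, this proves (ii).

In the derivative of $\sum_{i\in\Gamma}X_{ii}-\sum_{j\in\Gamma}Y_{jj}$ the edges cancel, and only observed zeros remain. By \eqref{inactive} this quantity stays bounded, so \eqref{approx} gives (iii). Finally, in the rescaled time \eqref{diss} holds with $\eps\lambda_{1d}(Z)\ge c\,\eps\sigma^2/y\ge c\,\omega/\eps$ in place of $\lambda_{1d}$. This gives (iv).
\end{proof}

\subsection{Convergence and the proof of Theorem \ref{thm:select}}

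\begin{proof}
Changing the signs of rows and columns of $\Phi$ and $W$, we may assume that $\Phi_{ij}=a_i^*b_j^*$ on the mask, with $a^*,b^*\ge0$. These vectors are positive at active indices, so (P) holds. We may set their inactive entries to zero. We may also rescale on each component so that $|a^*_\Gamma|=|b^*_\Gamma|$.

\emph{The volume maximizers.} By \eqref{rho}, a volume maximizer is a rank-one completion with the smallest singular value. Any rank-one completion $pq^T$ has $p_\Gamma=\chi_\Gamma a_\Gamma^*$ and $q_\Gamma=\chi_\Gamma^{-1}b^*_\Gamma$ for some $\chi_\Gamma\ne0$. By the Cauchy--Schwarz inequality, $|p||q|\ge\sum_\Gamma|a^*_\Gamma|^2$. Equality holds exactly when the inactive entries vanish and all $|\chi_\Gamma|$ are equal. So the volume maximizers are the $2^{n-1}$ images of $a^*b^{*T}$ under flips.

We perform the flips of Proposition \ref{prop:stage} and show that $W_*=a^*b^{*T}$.

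\emph{Part (a).} Let $\eta=\eps$ if no observed entry is zero, and $\eta=\omega^{1/2}$ otherwise. Let $R^1$ equal $\Phi_{ij}-\bar\sigma u_iv_j$ on edges and zero elsewhere. By Proposition \ref{prop:stage}(i) and (ii), $\|R-R^1\|\le K\eta$.

Positive rank-one problems are known to have no spurious positive critical points \cite{MOSS,FS}. We need a quantitative form of this fact. On edges put $h_{ij}=\log(\Phi_{ij}/\bar\sigma u_iv_j)$. It has the sign of $R^1_{ij}$ and comparable size. Since $\Phi_{ij}=a^*_ib^*_j$, the linear system $h_{ij}=\xi_i+\zeta_j$ is solvable. Its solution of least norm satisfies $|\xi|+|\zeta|\le K\|R^1\|$. Therefore
\[
c\|R^1\|^2\le\sum_{\text{edges}}R^1_{ij}u_iv_jh_{ij}
=\sum_i\xi_iu_i(R^1v)_i+\sum_j\zeta_jv_j(R^{1T}u)_j
\le K\|R^1\|\big(|R^1v|+|R^{1T}u|\big).
\]
So $E\le K(|Rv|^2+|R^Tu|^2)+K\eta^2$. Proposition \ref{prop:stage}(iv) now gives $\dot E\le-c(\omega/\eps)(E-K\eta^2)$. Since $\omega/\eps\gg|\log\eps|$,
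\begin{equation}\label{small}
E\le K\eta^2\qquad\text{on }[T_1,T_2]:=[T+3\tau/4,\,T+\tau].
\end{equation}

On this interval $h_{ij}=O(\eta)$. Since each $\Gamma$ is connected, there are $\chi_\Gamma\in[c,K]$ with
\[
\sqrt{\bar\sigma}\,u_\Gamma=\chi_\Gamma a^*_\Gamma+O(\eta),\qquad \sqrt{\bar\sigma}\,v_\Gamma=\chi_\Gamma^{-1}b^*_\Gamma+O(\eta).
\]
Proposition \ref{prop:stage}(iii) forces $\chi_\Gamma=1+O(\eta+\omega)$. The inactive entries are $O(\omega^{1/2})$, so $\|W-W_*\|\le K\omega^{1/2}$. If all indices are active, then (P) excludes observed zeros. In that case $\eta=\eps\le K\omega$, and the bound is $K\omega$.

For the next two parts we return to the original time and start from $t_*=\eps^{-\beta}T_2$.

\emph{Part (b).} The function $F=E\circ\pi$ is a nonnegative polynomial, and $\|\mathbf W(t_*)\|\le K$. By the {\L}ojasiewicz inequality and compactness, there is $\theta'\in(0,1)$ such that $|\nabla F|\ge cF^{\theta'}$ at all points of the ball $\|\mathbf W\|\le K+1$ where $F$ is small. There $\|\dot{\mathbf W}\|\le-K'\frac d{dt}F^{1-\theta'}$. By \eqref{small}, the rest of the trajectory has length $O(\eta^{2(1-\theta')})$. It therefore stays in the ball and converges to a critical point. The same inequality shows that $F=0$ at the limit. Since $\eta$ and $\omega$ are positive powers of $\eps$, part (b) follows from (a).

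\emph{Part (c).} Now $R$ is supported on a forest. If $u$ and $v$ are nonzero at active indices, the map $R\mapsto(Rv,R^Tu)$ is injective on such matrices. Indeed, the equation at a leaf determines the entry on its edge, and we may remove that leaf and repeat. Hence $\|R\|\le K(|Rv|+|R^Tu|)$ in a fixed neighborhood of $W_*$.

As long as $W$ stays in this neighborhood and $\sigma_d(W)\ge\frac12\sigma_d(W(t_*))$, we have $\lambda_{1d}\ge c/|\log\eps|$. Then \eqref{diss} gives $\dot E\le-cE/|\log\eps|$. By \eqref{small} with $\eta=\eps$,
\[
\int_{t_*}\|R\|\,dt\le K\eps|\log\eps| .
\]
By \eqref{z} and \eqref{diss}, both $W$ and the numbers $\sigma_j(W)^{-\beta}$ change by $O(\eps|\log\eps|)$. The two conditions therefore persist for all time, and $W$ converges to a completion. Since $\eps|\log\eps|\le K\omega$, the bounds of (a) are preserved.

\emph{The limit law.} The maximizer $W_*$ is determined by the signs found in Step 1 of the proof of Proposition \ref{prop:stage}, so $Z_0\mapsto W_*$ commutes with flips. Flips preserve the Gaussian law and act transitively on the volume maximizers. Hence $W_*$ is uniformly distributed.
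\end{proof}

\begin{remark}[The rate is sharp]\label{rem:rate}
For $d=2$, both $X-Y$ and $WW^T-W^TW$ are multiples of $uu^T-vv^T$. This gives
\begin{equation}\label{D2}
D(W):=X_{22}-Y_{22}=\frac{W_{21}^2-W_{12}^2}{\lambda_{12}(W)} .
\end{equation}
For the diagonal mask $D$ is conserved, and $D(\eps Z_0)=\eps^{2/N}D(Z_0)$, with $\eps^{2/\infty}=1$. With nonzero data, the proof of (c) shows that the outcome has $\sigma_1\to\sigma_*=|\Phi_{11}|+|\Phi_{22}|$ and $\sigma_2\asymp\eps$. Hence, at $t=\infty$,
\[
\lim_{\eps\to0}\frac{W_{21}^2-W_{12}^2}{\omega}=D(Z_0)\cdot\begin{cases}\sigma_*^{2\alpha}/N,&N<\infty,\\ \sigma_*^2/2,&N=\infty.\end{cases}
\]
The limit is nonzero almost everywhere, while $W_{21}^2=W_{12}^2$ at $W_*$. So the distance to $W_*$ has order exactly $\omega$. The logarithmic rate at $N=\infty$ accounts for the spread of outcomes along the hyperbola in the simulations of \cite{CMV}.
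\end{remark}

\begin{remark}[Depth two]\label{rem:two}
Let $N=2$, $\cB=I$ and $\Phi_{ii}>0$. The rows $p_i$ of $W_2$ and the columns $q_i$ of $W_1$ satisfy $\dot p_i=\frac12R_{ii}q_i$ and $\dot q_i=\frac12R_{ii}p_i$. So $p_i+q_i$ keeps its direction $n_i$, and $|p_i+q_i||p_i-q_i|$ is constant. As $\eps\to0$, the outcome tends to the matrix with entries $\sqrt{\Phi_{ii}\Phi_{jj}}\;n_i\cdot n_j$. The $n_i$ are the normalized rows of $(U+V)\Sigma^{1/2}$ at time zero. They are independent for almost every $Z_0$ with $\det Z_0>0$, and the limit then has full rank.
\end{remark}

\subsection{Counterexamples and the proof of Theorem \ref{thm:fail}}

\begin{proof}[Proof of (a)]
For small $\kappa>0$ consider the open set of data
\[
\Phi_{11},\ \Phi_{21},\ \Phi_{32},\ \Phi_{12}/\kappa\in(0.9,1.1),\qquad \Phi_{22}/\kappa\in(1.9,2.1).
\]
Let $G$ be the upper left $2\times2$ block. Then $\det G\ge\kappa/2$, so every completion has rank at least two.

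\emph{The volume maximizers are bounded.} A completion has the minors $\Delta_i=\Phi_{i1}\Phi_{32}-\Phi_{i2}W_{31}$ for $i=1,2$. They satisfy $\Phi_{22}\Delta_1-\Phi_{12}\Delta_2=\Phi_{32}\det G$. Hence $\sigma_1\sigma_2\ge\max_i|\Delta_i|\ge c$, uniformly in $\kappa$. Since $\lambda_{12}\ge\sigma_1^{2\alpha}/N$, every rank-two completion satisfies
\[
\rho_N=(\sigma_1\sigma_2)^{-3\alpha}\lambda_{12}^{-1}\le K\sigma_1^{-2\alpha}.
\]
The completion $C$ has rank two and $\rho_N(C)\ge c$. The rank-two completions form a closed set on which $\rho_N$ is continuous. Volume maximizers therefore exist, and they satisfy $\sigma_1\le H_0$ with $H_0$ independent of $\kappa$.

\emph{The first stage makes $W_{31}$ large.} Assumption (P) holds. By Proposition \ref{prop:stage}(iv), there are times $t_\eps$ in its window at which $|Rv|+|R^Tu|\to0$ as $\eps\to0$. Any limit point $\bar\sigma uv^T$ of $W$ at these times satisfies
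\[
u>0,\qquad v_1,v_2>0,\qquad v_3=0,\qquad Rv=0,\qquad R^Tu=0 .
\]
The third row gives $R_{32}=0$. The other equations say that $(u_1,u_2)$ and $(v_1,v_2)$ are proportional to a pair of singular vectors of $G$, and that the upper left block of $\bar\sigma uv^T$ is the corresponding term in the SVD of $G$. By positivity it is the top term.

The second column of $G$ has norm less than $2.5\kappa$, and the top singular value of $G$ exceeds $1$. Hence $\|R\|\le2.5\kappa$ and $v_2\le2.5\kappa$. Also $W_{31}=\Phi_{32}v_1/v_2\ge1/(3\kappa)$ for small $\kappa$. So, for small $\eps$, we have $W_{31}\ge1/(4\kappa)$ at time $t_\eps$, and $\|R\|\le3\kappa$ from then on.

\emph{The trajectory cannot return.} Fix $H>H_0$ and let $\kappa<1/(8H)$. We work with $W$ in the original time, on a later interval where $H\le W_{31}\le2H$. The constants below depend only on $H$ and $N$.

The first two columns of $W$ are bounded. The third column is unobserved, so $Y_{33}=O(\eps^{2/N})$ is conserved. For small $\eps$ the squared norm of this column is thus at most $\sigma_1^{2\alpha}Y_{33}/N\le\sigma_1^{2\alpha}$. Since $\alpha<1$, it follows that $\sigma_1\le K$.

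For small $\kappa$, the submatrix of $W$ in rows $1,3$ and columns $1,2$ has determinant at least $1/2$. Since $R$ is supported in the first two columns, $\|RW^T\|\ge c\|R\|$. Therefore
\[
-\dot E\ge\frac1N\sum_{i,l}\sigma_l^{2\alpha}M_{il}^2\ge c\|RW^T\|^2\ge c\|R\|^2 .
\]
By \eqref{diss}, $\|\dot W\|\le K\|R\|\le-K\frac d{dt}\|R\|$. So $W_{31}$ changes by at most $K\kappa$ on the interval. If $K\kappa<H$, it cannot pass from $2H$ down to $H$.
\end{proof}

\begin{proof}[Proof of (b)]
Every completion has determinant one, and so has singular values $e^{\pm\vartheta}$ for some $\vartheta\ge0$. Then $\rho_\infty=2\vartheta/\sinh2\vartheta$, which is largest exactly at $\vartheta=0$. This completion is $I$.

Let $D$ be as in \eqref{D2}. By \eqref{XY}, $\dot D=-2R_{12}W_{12}=2W_{12}^2\ge0$. For $N=\infty$ we have $D(\eps Z_0)=D(Z_0)$. If $D(Z_0)>0$, all trajectories $W_\eps$ therefore stay in $\{D\ge D(Z_0)\}$. This set avoids a neighborhood of $I$, because $D(I)=0$. If $\det Z_0<0$, the trajectories stay in $\{\det<0\}$, which also avoids a neighborhood of $I$. Transposition preserves the determinant and reverses the sign of $D$. The union of the two events thus has probability $\frac12+\frac14$.
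\end{proof}

\section{Conclusion}\label{sec:conc}
The volume form of the DLN plays two roles. Its behavior near singular matrices ranks the completions, and a weighted version of it is invariant during the escape from the origin. For gradient flow from small balanced data at finite depth $N\ge3$, the proposal of \cite{CMV} holds whenever the minimal rank is one, and it fails on an open set of data of minimal rank two. In rank one, the conservation laws of the flow coincide with the conditions for maximal volume. In rank two, the first stage of training can carry the network to a region of small volume that it never leaves.

Two questions remain open at infinite depth. First, when the observations contain a cycle or a zero, we have proved that the trajectory reaches a volume maximizer, but not that it stays nearby for all time. The {\L}ojasiewicz argument uses the layers, which do not exist for $N=\infty$. Second, our counterexample for $N=\infty$ has an observed zero, and we have not proved failure on an open set of data at that depth.

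\begin{thebibliography}{99}
\small
\bibitem{ACH} S. Arora, N. Cohen, and E. Hazan, \emph{On the optimization of deep networks: Implicit acceleration by overparameterization}, ICML, 2018.
\bibitem{ACHL} S. Arora, N. Cohen, W. Hu, and Y. Luo, \emph{Implicit regularization in deep matrix factorization}, NeurIPS, 2019.
\bibitem{BRTW} B. Bah, H. Rauhut, U. Terstiege, and M. Westdickenberg, \emph{Learning deep linear neural networks: Riemannian gradient flows and convergence to global minimizers}, Inf. Inference, 11 (2022), pp. 307--353.
\bibitem{BZZ} Z. Bai, J. Zhao, and Y. Zhang, \emph{Connectivity shapes implicit regularization in matrix factorization models for matrix completion}, arXiv:2405.13721, 2024.
\bibitem{CKM} A. Chen, T. Kotwal, and G. Menon, \emph{Entropic regularization in the deep linear network}, arXiv:2512.06137, 2025.
\bibitem{CMV} N. Cohen, G. Menon, and Z. Veraszto, \emph{Deep linear networks for matrix completion---an infinite depth limit}, SIAM J. Appl. Dyn. Syst., 22 (2023); arXiv:2210.12497.
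\bibitem{CNK} L. Contreras, M. Nahas, and T. Kotwal, \emph{On the entropy formula for real, complex, and quaternionic deep linear networks}, arXiv:2606.16579, 2026.
\bibitem{DHL} S. S. Du, W. Hu, and J. D. Lee, \emph{Algorithmic regularization in learning deep homogeneous models: Layers are automatically balanced}, NeurIPS, 2018.
\bibitem{FS} S. Fattahi and S. Sojoudi, \emph{Exact guarantees on the absence of spurious local minima for non-negative rank-1 robust principal component analysis}, arXiv:1812.11466.
\bibitem{KC} D. Kim and H. W. Chung, \emph{Rank-1 matrix completion with gradient descent and small random initialization}, arXiv:2212.09396, 2022.
\bibitem{KH} A. Kumar and J. Haupt, \emph{Early directional convergence in deep homogeneous neural networks for small initializations}, preprint, 2024.
\bibitem{LSJR} J. D. Lee, M. Simchowitz, M. I. Jordan, and B. Recht, \emph{Gradient descent only converges to minimizers}, COLT, 2016.
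\bibitem{LLL} Z. Li, Y. Luo, and K. Lyu, \emph{Towards resolving the implicit bias of gradient descent for matrix factorization: Greedy low-rank learning}, ICLR, 2021.
\bibitem{Loj} S. {\L}ojasiewicz, \emph{Sur les trajectoires du gradient d'une fonction analytique}, Seminari di Geometria 1982--1983, Univ. Bologna, 1984, pp. 115--117.
\bibitem{MF} J. Ma and S. Fattahi, \emph{Convergence of gradient descent with small initialization for unregularized matrix completion}, arXiv:2402.06756, 2024.
\bibitem{MOSS} Y. Ma, A. Olshevsky, V. Saligrama, and C. Szepesv\'ari, \emph{Gradient descent for sparse rank-one matrix completion for crowd-sourced aggregation of sparsely interacting workers}, arXiv:1904.11608, 2019.
\bibitem{Menon} G. Menon, \emph{The geometry of the deep linear network}, arXiv:2411.09004, 2024.
\bibitem{MY} G. Menon and T. Yu, \emph{An entropy formula for the deep linear network}, arXiv:2509.09088, 2025.
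\bibitem{RC} N. Razin and N. Cohen, \emph{Implicit regularization in deep learning may not be explainable by norms}, NeurIPS, 2020.
\bibitem{SY} B. Shin and C. Yun, \emph{Implicit bias and loss of plasticity in matrix completion: Depth promotes low-rankness}, ICLR, 2026.
\bibitem{Shub} M. Shub, \emph{Global Stability of Dynamical Systems}, Springer, New York, 1987.
\end{thebibliography}

\end{document}
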